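\documentclass[12pt,journal]{IEEEtran}
\onecolumn
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{question}{Question}[section]
\newtheorem{problem}{Problem}[section]

\begin{document}

\title{Separating hash families from spheres of polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $t$-perfect hash family is a list of functions such that every $t$-subset of the universe is mapped injectively by one of them. Write $p_t(N,q)$ for the size of the largest universe admitting such a list of $N$ functions into $q$ symbols. Wei, Zhang and Ge proved that $q^{2-o(1)}<p_t(t,q)=o(q^2)$ for every $t\ge3$, together with the corresponding bounds for separating hash families. We give a short proof of their theorem. The lower bound is proved from scratch in about a page, by carrying out Behrend's sphere construction with polynomials in place of integers. The same sphere gives a short proof of the recent extension to all lengths $N$ by Wei and Ge.
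\end{abstract}

\begin{IEEEkeywords}
perfect hash family, separating hash family, Behrend's construction, rainbow cycle.
\end{IEEEkeywords}

\section{Introduction}\label{sec_intro}

Fix an integer $t\ge2$ and positive integers $w_1,\ldots,w_t$, and put $u=w_1+\cdots+w_t$. Consider functions $f_1,\ldots,f_N$ from a \emph{universe} $X$ to an \emph{alphabet} $Y$ of size $q$. They form a \emph{separating hash family} of type $\{w_1,\ldots,w_t\}$ if, whenever $C_1,\ldots,C_t\subset X$ are disjoint sets of sizes $w_1,\ldots,w_t$, some $f_j$ maps them to pairwise disjoint sets. Thinking of the table of values, we call the functions \emph{rows} and the elements of $X$ \emph{columns}. The largest possible $|X|$ is written $C(N,q,\{w_1,\ldots,w_t\})$. If every $w_i$ equals $1$, the family is a \emph{$t$-perfect hash family}, and this maximum is written $p_t(N,q)$.

Perfect hash families go back to Mehlhorn~\cite{Mehlhorn}, and general types to Stinson, Wei and Chen~\cite{SWC}. For fixed length and type, a probabilistic argument of Blackburn~\cite{Bla00} and a bound of Blackburn, Etzion, Stinson and Zaverucha~\cite{BESZ} place $C(N,q,\{w_1,\ldots,w_t\})$ between constant multiples of $q^{N/(u-1)}$ and $q^{\lceil N/(u-1)\rceil}$. The gap led to the following question.

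\begin{question}\label{question}
(See \cite{BESZ}.) When $(u-1)\nmid N$, is $C(N,q,\{w_1,\ldots,w_t\})\ge q^{\lceil N/(u-1)\rceil-o(1)}$ as $q\to\infty$?
\end{question}

The first nontrivial length is $N=u$. Here Shangguan and Ge~\cite{SG} proved $q^{2-o(1)}<p_t(t,q)=o(q^2)$ for $t=3,4$, and Ge, Shangguan and Wang~\cite{GSW} extended the upper bound to all the types in the next theorem. Wei, Zhang and Ge supplied the lower bound in general.

\begin{theorem}\label{thm_main}
(See \cite{WZG}.) Suppose that $t\ge3$, or that $t=2$ and $w_1,w_2\ge2$. Then, as $q\to\infty$,
\[
q^{2-o(1)}<C(u,q,\{w_1,\ldots,w_t\})=o(q^2).
\]
This includes $q^{2-o(1)}<p_t(t,q)=o(q^2)$ for every $t\ge3$.
\end{theorem}

The type $\{1,w\}$ has to be left out, since it admits $\Omega(q^2)$ columns~\cite{Bla03}.

The purpose of this paper is to prove Theorem~\ref{thm_main} simply. We first describe where the difficulty lies. Following Ruzsa and Szemer\'edi~\cite{RS}, the constructions of~\cite{SG,WZG} use the rows $f_j(y,m)=y+b_jm$ for integers $b_1,\ldots,b_t$. The slope $m$ ranges over a set in which, for all distinct $j_1,\ldots,j_\ell$, the equation
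\begin{equation}\label{eq_integer}
(b_{j_1}-b_{j_\ell})m_1+(b_{j_2}-b_{j_1})m_2+\cdots+(b_{j_\ell}-b_{j_{\ell-1}})m_\ell=0
\end{equation}
has only \emph{trivial} solutions, meaning $m_1=\cdots=m_\ell$. If $b_{j_1}<\cdots<b_{j_\ell}$, the equation says that $m_1$ is a convex combination of the other unknowns, and Behrend's sphere~\cite{Behrend} gives a large set of this kind; see also~\cite{Ruzsa}. For $t\ge4$, however, some orders of the indices give non-convex equations, whatever the $b_j$ are.

Wei, Zhang and Ge~\cite{WZG} handle these by letting the $b_j$ grow very fast. They join each equation to a convex one by a chain of auxiliary equations, lift a solution-free set along the chain by successive digit expansions, and combine the sets obtained for the different equations. To our knowledge this is the only earlier proof that covers all $t$. Wei and Ge~\cite{WG} have since answered Question~\ref{question} for every $N$, but their proof takes the solution-free sets of~\cite{WZG} as an input.

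We keep the rows and replace the integers $b_j$ by \emph{indeterminates} $x_j$. Indeterminates can be evaluated in any order, so each equation becomes convex on some open subset of $\mathbb R^t$. Polynomials that agree on an open set are equal. Hence a single sphere deals with all the equations at once, and we obtain the following bound.

\begin{theorem}\label{thm_lower}
For fixed $t\ge3$, we have $p_t(t,q)\ge q^2/2^{O(\log^c q)}$ with $c=\frac{t+1}{t+2}$.
\end{theorem}

Section~\ref{sec_prelim} deduces Theorem~\ref{thm_lower} from one lemma, which is proved in Section~\ref{sec_sphere}. These two sections use no outside result. Section~\ref{sec_upper} derives the known upper bound from the graph removal lemma, and completes the proof of Theorem~\ref{thm_main}. The rest is supplementary: Section~\ref{sec_general} reproves the theorem of~\cite{WG}, and Section~\ref{sec_conclusion} gives two variants of the construction.

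\section{Preliminaries and Main Results}\label{sec_prelim}

We write $[n]=\{1,\ldots,n\}$ and $\log=\log_2$. Implied constants may depend on the fixed parameters, but not on $q$ or on the integer $d$ below.

Following~\cite{SG}, a \emph{rainbow cycle} of length $\ell\ge2$ consists of distinct columns $c_1,\ldots,c_\ell$ and distinct row indices $j_1,\ldots,j_\ell$ such that
\[
f_{j_i}(c_i)=f_{j_i}(c_{i+1})\qquad\text{for all } i\in[\ell].
\]
Subscripts along a cycle are read modulo its length.

Let $\mathbb Z[x]=\mathbb Z[x_1,\ldots,x_s]$, where $s$ is fixed; we take $s=t$ except in Section~\ref{sec_general}. Let $P\subset\mathbb Z[x]^d$ be the set of vectors whose $d$ entries have degree less than $d$ in each variable and have all coefficients in $\{0,\ldots,2^d-1\}$. Such a vector has $d^{s+1}$ coefficients, so $|P|=2^{d^{s+2}}$. Boxes of polynomials like this are a familiar source of sets $A$ with $A+\lambda A$ small for transcendental $\lambda$; see~\cite{KL}.

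\begin{definition}
Let $a_1,\ldots,a_\ell\in\mathbb Z[x]$. The equation $a_1m_1+\cdots+a_\ell m_\ell=0$, with unknowns $m_i\in\mathbb Z[x]^d$, is \emph{somewhere convex} if $a_1+\cdots+a_\ell=0$ in $\mathbb Z[x]$ and there is a point of $\mathbb R^s$ at which all but one of the $a_i$ are positive.
\end{definition}

\begin{example}
The coefficients $(x_1-x_4,\,x_3-x_1,\,x_2-x_3,\,x_4-x_2)$ take the values $(-3,2,-1,2)$ at the point $(1,2,3,4)$, which give a non-convex equation. At $(1,3,2,4)$ they take the values $(-3,1,1,1)$, so the equation is somewhere convex.
\end{example}

\begin{lemma}\label{lem_sphere}
(Sphere lemma.) There is a set $M\subset P$ with $|M|\ge|P|/2^{O(d^{s+1})}$ in which every somewhere convex equation has only trivial solutions.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm_lower} using Lemma~\ref{lem_sphere}]
Take $s=t$ and $d=\lfloor(\log q)^{1/(t+2)}\rfloor-1$. Define
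\[
X=P\times M,\qquad f_j(y,m)=y+x_jm\quad(j\in[t]).
\]
The $d$ entries of $y+x_jm$ have degree at most $d$ in each variable and coefficients in $\{0,\ldots,2^{d+1}-1\}$. So at most $2^{d(d+1)^{t+1}}\le q$ symbols occur. Moreover,
\[
\log|X|\ge2d^{t+2}-O(d^{t+1})=2\log q-O(\log^cq).
\]

Suppose that no row is injective on some set of $t$ columns. For each row, join by an edge two of these columns on which it agrees. A multigraph with $t$ vertices and $t$ edges has a cycle, possibly of length two. This gives a rainbow cycle, with columns $(y_1,m_1),\ldots,(y_\ell,m_\ell)$ satisfying
\begin{equation}\label{eq_cycle}
y_i+x_{j_i}m_i=y_{i+1}+x_{j_i}m_{i+1}\qquad(i\in[\ell]).
\end{equation}
Summing over $i$, we get
\[
\sum_{i=1}^\ell(x_{j_i}-x_{j_{i-1}})m_i=0.
\]
The coefficients add up to zero. Since the $j_i$ are distinct, there is a point with $x_{j_i}=i$ for all $i\in[\ell]$, and there every coefficient but the first equals $1$. The equation is therefore somewhere convex, and $m_1=\cdots=m_\ell$. Now \eqref{eq_cycle} gives $y_1=y_2$, although the columns of the cycle are distinct. This contradiction shows that the family is $t$-perfect.
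\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm_main}]
We have $u\ge3$, and a row that is injective on $C_1\cup\cdots\cup C_t$ maps the $C_i$ to disjoint sets. Hence $C(u,q,\{w_1,\ldots,w_t\})\ge p_u(u,q)>q^{2-o(1)}$ by Theorem~\ref{thm_lower}.
\end{proof}

\section{The Sphere Lemma}\label{sec_sphere}

We run Behrend's argument~\cite{Behrend}, with a polynomial as the squared radius.

\begin{proof}[Proof of Lemma~\ref{lem_sphere}]
For $m\in\mathbb Z[x]^d$, let $Q(m)=m\cdot m\in\mathbb Z[x]$ be the sum of the squares of its entries. If $m\in P$, then $Q(m)$ has degree less than $2d$ in each variable, and its coefficients are nonnegative integers less than $d^{s+1}4^d$. So $Q$ takes at most
\[
(d^{s+1}4^d)^{(2d)^s}=2^{O(d^{s+1})}
\]
values on $P$. Let $\rho$ be a most frequent value. Then $M=\{m\in P:Q(m)=\rho\}$ has the required size.

Let $m_1,\ldots,m_\ell\in M$ solve a somewhere convex equation, numbered so that $a_2,\ldots,a_\ell$ are positive at some point. By continuity they are positive on a nonempty open set $U\subset\mathbb R^s$. Since $Q(m_i-m_1)=2\rho-2\,m_1\cdot m_i$, we have
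\begin{equation}\label{eq_identity}
\sum_{i=2}^\ell a_i\,Q(m_i-m_1)=2\rho\sum_{i=1}^\ell a_i-2\,m_1\cdot\sum_{i=1}^\ell a_im_i=0.
\end{equation}
At each point of $U$, the left side is a sum of real squares with positive weights. So every entry of every $m_i-m_1$ vanishes on $U$. A polynomial that vanishes on a nonempty open set is zero, and hence $m_i=m_1$ for all $i$.
\end{proof}

\section{The Upper Bound}\label{sec_upper}

The upper bound is due to Ge, Shangguan and Wang~\cite{GSW}, and is quoted without proof in~\cite{WZG}. For completeness we give their argument, arranged so as to treat all types together. It rests on the removal lemma for cliques.

\begin{lemma}\label{lem_removal}
(See \cite{EFR,CF}.) For every $r\ge3$ and $\epsilon>0$ there is $\delta>0$ with the following property. If a graph on $v$ vertices has at most $\delta v^r$ copies of $K_r$, then some set of at most $\epsilon v^2$ edges contains an edge of every copy.
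\end{lemma}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm_main}]
Take a separating hash family of the given type with $u$ rows. As long as some symbol occurs in some row at least once but fewer than $u$ times, delete the columns in which it does so. Each pair of a row and a symbol is used at most once, so at most $u^2q$ columns are lost. It suffices to show that the number $n$ of remaining columns is $o(q^2)$.

Let $K$ be the complete multipartite graph with parts of sizes $w_1,\ldots,w_t$. It is connected and has a cycle of length $r$, where $r=3$ if $t\ge3$, and $r=4$ if $t=2$. We claim that the remaining columns contain no rainbow cycle of length $2$ or $r$.

Given such a cycle, place its columns in order on an edge or an $r$-cycle of $K$, and mark its rows as used. While $K$ has an empty vertex, choose one adjacent to an occupied vertex, and choose an unused row. At least $u$ columns agree in this row with the column on the occupied vertex, so one of them is not yet placed. Put it on the empty vertex and mark the row as used. When $K$ is full, all $u$ rows are used, and each agrees on two columns in different parts of $K$. This contradicts the separating property and proves the claim.

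Form a graph $G$ on $[r]\times Y$ by placing a clique on $\{(i,f_i(c)):i\in[r]\}$ for each remaining column $c$. As there is no rainbow cycle of length $2$, these $n$ cliques are edge-disjoint, and $n\le q^2$. Any copy of $K_r$ in $G$ has one vertex $v_i$ in each set $\{i\}\times Y$. Let $c_i$ be the column whose clique contains the edge $v_{i-1}v_i$, so that $f_i(c_i)=f_i(c_{i+1})$. By the claim, two of $c_1,\ldots,c_r$ coincide, so three of the $v_i$ lie in the clique of one column. Thus $G$ has at most $n\binom r3q^{r-3}=O(q^{r-1})$ copies of $K_r$. By Lemma~\ref{lem_removal}, some $o(q^2)$ edges meet all of them. Since $n$ of the copies are edge-disjoint, $n=o(q^2)$.
\end{proof}

\section{From $N=t$ to any $N$}\label{sec_general}

The sphere lemma also yields the main theorem of Wei and Ge.

\begin{theorem}\label{thm_general}
(See \cite{WG}.) For fixed $t,k\ge2$ and $N>(k-1)(t-1)$, we have $p_t(N,q)\ge q^{k-o(1)}$.
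\end{theorem}

Applied to $u$-perfect hash families with $k=\lceil N/(u-1)\rceil$, this answers Question~\ref{question}, the case $k=1$ being trivial. As in~\cite{WG}, the rows are linear forms in $k$ parameters, and $k-1$ of the parameters are eliminated from the collision equations. With indeterminate coefficients, neither the tree-packing theorem used there nor the sets of~\cite{WZG} are needed.

\begin{proof}
Use $s=Nk$ indeterminates $x_{e,j}$ with $e\in[N]$ and $j\in[k]$. Put $d=\lfloor(\log q)^{1/(s+2)}\rfloor-k$, take $M$ from Lemma~\ref{lem_sphere}, and define
\[
X=M^k,\qquad f_e(g)=x_{e,1}g_1+\cdots+x_{e,k}g_k\quad\text{for } g=(g_1,\ldots,g_k)\in X.
\]
At most $(k2^d)^{d(d+1)^s}\le q$ symbols occur, and $|X|=q^{k-o(1)}$.

Suppose that no row is injective on a set $S$ of $t$ columns. For each $e\in[N]$ choose distinct $e^+,e^-\in S$ with $f_e(e^+)=f_e(e^-)$, and regard $e$ as an edge joining them. Let $\partial_e\in\mathbb Z^S$ be $1$ at $e^+$, $-1$ at $e^-$, and $0$ elsewhere. Consider the system
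\begin{equation}\label{eq_eliminate}
\sum_{e=1}^N\lambda_e\,x_{e,j}\,\partial_e=0\qquad\text{for all } j\ne k.
\end{equation}
The coordinates of each $\partial_e$ sum to zero, so the system amounts to $(k-1)(t-1)<N$ homogeneous linear equations in the $\lambda_e$. Solving over rational functions and clearing denominators, we find a nonzero solution in integer polynomials that do not involve $x_{1,k},\ldots,x_{N,k}$. Let $H$ be a connected component, containing an edge, of the multigraph formed by the edges with $\lambda_e\ne0$, and let $T$ be its vertex set. Reset $\lambda_e=0$ for the edges outside $H$. This preserves \eqref{eq_eliminate}, since the equations at a vertex involve only the edges at that vertex. Then
\[
0=\sum_e\lambda_e\bigl(f_e(e^+)-f_e(e^-)\bigr)=\sum_{g\in T}a_g\,g_k,\qquad\text{where } a_g=\sum_e\lambda_e\,x_{e,k}\,\partial_e(g).
\]

This equation is somewhere convex. Indeed, $\sum_{g\in T}a_g=0$. Give the $x_{e,j}$ with $j\ne k$ real values at which $\lambda_e\ne0$ for every edge $e$ of $H$. Since $H$ is connected, the vectors $\partial_e$ of its edges span all real vectors on $T$ with sum zero. So the $x_{e,k}$ can be chosen to make all but one of the $a_g$ equal to $1$. By Lemma~\ref{lem_sphere}, the coordinate $g_k$ is the same for all $g\in T$.

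Now let $h<k$. In the polynomials $\lambda_1,\ldots,\lambda_N$, exchange the variables $x_{e,h}$ and $x_{e,k}$ for every $e$. The new polynomials are nonzero exactly on the edges of $H$, do not involve $x_{1,h},\ldots,x_{N,h}$, and satisfy the equations in \eqref{eq_eliminate} for all $j\ne h$. Using them with the same columns, we find in the same way that $g_h$ is constant on $T$. So all columns in $T$ are equal, which contradicts $|T|\ge2$.
\end{proof}

\section{Concluding Remarks}\label{sec_conclusion}

The proof of Theorem~\ref{thm_main} never needs to return to the integers. Doing so recovers the integer solution-free sets that are the main technical result of~\cite{WZG}.

\begin{remark}\label{rem_integers}
For fixed $t\ge3$ and large $q$, there are positive integers $b_1<\cdots<b_t=q^{o(1)}$ and a set of $q^{1-o(1)}$ integers between $0$ and $(q-1)/b_t$ in which every equation \eqref{eq_integer} has only trivial solutions.

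To see this, take $s=t$, $d=\lfloor(\log q)^{1/(t+2)}\rfloor-t$, $B=2^{d+t}$ and $b_j=B^{(d+1)^{j-1}}$. Use the Kronecker substitution
\[
\phi(m)=\sum_{i=1}^dB^{(i-1)(d+1)^t}\,m^{(i)}(b_1,\ldots,b_t)\qquad\text{for } m=(m^{(1)},\ldots,m^{(d)}).
\]
The map $\phi$ is additive and satisfies $\phi(x_jm)=b_j\phi(m)$. It is injective on vectors with degree at most $d$ in each variable and coefficients in $\{0,\ldots,B-1\}$, because these coefficients are the digits of $\phi(m)$ in base $B$. For $m_1,\ldots,m_\ell\in M$ with $\ell\le t$, both $\sum_ix_{j_i}m_i$ and $\sum_ix_{j_{i-1}}m_i$ are vectors of this kind. So a solution of \eqref{eq_integer} in $\phi(M)$ comes from a solution of a somewhere convex equation in $M$, and is trivial. Finally, $|\phi(M)|=q^{1-o(1)}$, $b_t=2^{O(d^t)}=q^{o(1)}$ and $b_t\max\phi(M)<B^{(d+1)^{t+1}}\le q$.
\end{remark}

At the price of a little algebraic number theory, the error term can be brought down to that of Behrend's bound.

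\begin{remark}
For fixed $t\ge3$, we have $p_t(t,q)\ge q^2/2^{O(\sqrt{\log q})}$.

To see this, fix a totally real number field $F$ of degree $D\ge t!$, with ring of integers $\mathcal O$. Its $D$ real embeddings map $\mathcal O$ to a lattice of full rank in $\mathbb R^D$, and hence map $F$ to a dense set. So there are $b_1,\ldots,b_t\in F$ such that each of the $t!$ strict orderings of $\sigma(b_1),\ldots,\sigma(b_t)$ occurs for some embedding $\sigma$. After scaling by a positive integer, all $b_j$ lie in $\mathcal O$.

Let $P\subset\mathcal O^d$ consist of the $2^{Dd^2}$ vectors whose coordinates in a fixed integral basis lie in $\{0,\ldots,2^d-1\}$. The form $Q$ takes $2^{O(d)}$ values on $P$; let $M$ be a largest level set. The rows $y+b_jm$ on $P\times M$ use at most $2^{Dd^2+O(d)}$ symbols, which is at most $q$ for a suitable $d=\sqrt{(\log q)/D}-O(1)$. The number of columns is then at least $q^2/2^{O(d)}$. A rainbow cycle gives \eqref{eq_identity} with $a_i=b_{j_i}-b_{j_{i-1}}$. Applying an embedding with $\sigma(b_{j_1})<\cdots<\sigma(b_{j_\ell})$ gives $\sigma(m_i)=\sigma(m_1)$ for all $i$. As $\sigma$ is injective, the $m_i$ are equal, and we reach the same contradiction as before.
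\end{remark}

In Remark~\ref{rem_integers}, as in~\cite{WZG}, the integers $b_j$ grow with $q$. Our argument does not decide whether they must, a question close to those of Ruzsa~\cite{Ruzsa} on non-convex equations.

\begin{problem}
For $t\ge4$, are there fixed distinct integers $b_1,\ldots,b_t$ and subsets of $[q]$ of size $q^{1-o(1)}$ in which every equation \eqref{eq_integer} has only trivial solutions?
\end{problem}

\end{document}
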